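# Two-sided estimates of every order for elliptic systems in a narrow region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve a strongly elliptic system between two graphs at vertical distance $\delta(x')\ge0$, with Dirichlet data $\varphi$ and $\psi$. Put $q=(\varphi-\psi)/\delta$. Ju, Li and Xu proved $|\nabla u|\le C|q|+C$ in a strictly convex gap. We prove that, for every $k$ and at every point, $\sum_{j=1}^k|\nabla^ju|$ is comparable from above and below to $\sum_{j=0}^{k-1}|\nabla^jq|$, up to bounded terms. No convexity is needed, and the graphs may touch on an arbitrary set. We also obtain expansions of arbitrary order, a necessary and sufficient condition for uniform $C^{k,\gamma}$ bounds, and sharp analytic estimates.

## 1. Introduction

### 1.1. The problem and known results

Let $n\ge2$ and $B_r=\{x'\in\mathbb R^{n-1}:|x'|<r\}$. Given $g_-\le g_+$ on $B_1$, put
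$$\delta=g_+-g_-,\qquad \Omega_r=\{x:\ |x'|<r,\ g_-(x')<x_n<g_+(x')\}.$$
We study $\mathbb R^N$-valued solutions of
$$
\begin{cases}
Lu:=\partial_\alpha(A^{\alpha\beta}\partial_\beta u+A^{\alpha0}u)+A^{0\beta}\partial_\beta u+A^{00}u=\operatorname{div}F+f\quad\text{in }\Omega_1,\\
u(x',g_+(x'))=\varphi(x'),\qquad u(x',g_-(x'))=\psi(x').
\end{cases}\tag{1.1}
$$
The coefficients are $N\times N$ matrices, and $\alpha,\beta$ are summed from $1$ to $n$.

Ju, Li and Xu [1] assume $F=f=0$, $C^2$ coefficients and data, and $\delta\asymp\varepsilon+|x'|^2$. Their main theorem is
$$|\nabla u(x)|\le \frac{C|\varphi(x')-\psi(x')|}{\varepsilon+|x'|^2}+C\big(\|\varphi\|_{C^2}+\|\psi\|_{C^2}+\|u\|_{L^2}\big),\tag{1.2}$$
with a lower bound on the segment $x'=0$ when $\varphi(0)\ne\psi(0)$. The strongest related results known to me are these.

* For zero data, Li, Li, Bao and Yin [2] proved exponential decay of the derivatives.
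* Chen and Li [3] obtained gradient bounds for $C^{1,\gamma}$ inclusions for the Lamé system. Y. Li [4] treated general systems with Hölder coefficients.
* For general systems with $\delta\asymp\varepsilon+|x'|^m$, Zhao [5] found a corrector that describes $\nabla u$ up to a bounded error, and extended the decay estimate of [2].
* Dong, Li, Teng and Zhang [6] proved $|\nabla^ku|\le C(\varepsilon+|x'|^2)^{-(k+1)/2}$ for the Lamé system with rigid boundary displacements in a strictly convex gap. They showed that the resulting rates for hard inclusions are sharp for $n=2,3$, under symmetry assumptions.
* B. Li, H. Li, Y. Li and Zhang [7] proved the same upper bound for the Laplacian with constant boundary values. Both [6] and [7] give high-order expansions.
* Hu and Huang [8] proved uniform Schauder estimates in a collapsing domain for a scalar mixed Dirichlet–oblique problem.

The higher-order blow-up results thus concern particular operators, data and shapes. We determine the size of the derivatives for the general problem (1.1).

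### 1.2. Hypotheses

Fix $k\ge1$ and $0<\gamma<1$. For any open set $S$, connected or not, write
$$\|w\|_{C^{m,\gamma}(S)}=\sum_{j=0}^m\Big(\sup_S|\nabla^jw|+[\nabla^jw]_{\gamma;S}\Big),$$
where the Hölder seminorm uses the Euclidean distance. Hypothesis $(H_k)$ consists of the following.

1. The functions $g_\pm$ have $C^{k,\gamma}(B_1)$ norm at most $K$. The coefficients have $C^{k-1,\gamma}(B_1\times\mathbb R)$ norm at most $K$.
2. The Legendre–Hadamard condition $\xi_\alpha\xi_\beta\, A^{\alpha\beta}\eta\cdot\eta\ge\lambda|\xi|^2|\eta|^2$ holds in $\Omega_1$, with $\lambda>0$.
3. $\varphi,\psi\in C^{k,\gamma}(B_1)$ and $F,f\in C^{k-1,\gamma}(B_1\times\mathbb R)$. The sum of their norms is denoted by $M_0$.

The hypotheses of [1] imply $(H_1)$, after a Lipschitz extension of the coefficients.

A *solution* is a function $u\in L^2(\Omega_1)$ that is an $H^1$ weak solution of (1.1) above every ball compactly contained in $\{\delta>0\}$. Its energy may be infinite near the contact set.

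Constants $c,C,c_*,d_0>0$ depend only on $n,N,k,\gamma,\lambda,K$, unless stated otherwise. In particular, they do not depend on $\inf\delta$. Let
$$\theta=\frac{\gamma}{1+\gamma}\ \text{ if }k=1,\qquad \theta=\frac12\ \text{ if }k\ge2.$$
On $\omega=\{x'\in B_{1/2}:\delta(x')>0\}$ we use the quantities
$$q=\frac{\varphi-\psi}{\delta},\qquad Q_m=\sum_{j=0}^{m-1}|\nabla^jq|,\qquad M=M_0+e^{-c_*\delta^{-\theta}}\|u\|_{L^2(\Omega_1)}.$$
We also set $Q_0=0$ and $M_1=M_0+\|u\|_{L^2(\Omega_1)}$, so that $M\le M_1$.

### 1.3. New results

**Theorem 1 (two-sided pointwise estimate).** *Assume $(H_k)$. At every $x\in\Omega_{1/2}$,*
$$c\,Q_k(x')-CM(x')\ \le\ \sum_{j=1}^k|\nabla^ju(x)|\ \le\ C\,Q_k(x')+CM(x').\tag{1.3}$$
*In particular, $|\nabla^ku(x)|\le CM(x')\,\delta(x')^{-(k+1)/2}$, whatever the shape of the gap.*

The case $k=1$ contains (1.2) and gives its converse at every point. The main new content is the case $k\ge2$, which reduces blow-up rates to differentiating an explicit function.

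For example, let $n=2$, $\delta=\varepsilon+x_1^2$ and $\varphi-\psi=x_1^m e$, where $m\ge0$ is an integer and $e\ne0$ is a fixed vector. Suppose the problem is uniformly smooth and $M_1$ is bounded. Then $\nabla^ku$ stays bounded for $k<m$, while $\sup|\nabla^ku|\asymp\varepsilon^{(m-k-1)/2}$ as $\varepsilon\to0$ for $k\ge m$.

To state the expansion, fix $a\in\omega$ and put
$$d=\delta(a),\qquad y=(x'-a,\ x_n-g_-(x')),\qquad v(y)=u(x)-\psi(x').$$
Regard $\delta$, $q$ and $J:=\varphi-\psi$ as functions of $y'$. Then $v$ solves a problem of the same type, with comparable constants. Keeping the letters $L,A,F,f$ for the transformed objects, we have
$$Lv=\operatorname{div}F+f\ \text{ for }0<y_n<\delta(y'),\qquad v(y',0)=0,\qquad v(y',\delta(y'))=J(y').\tag{1.4}$$
Let $T_m$ denote the Taylor polynomial of degree $m$ at the origin, with $T_{-1}=0$.

**Theorem 2 (expansion).** *Assume $(H_k)$ and $d\le d_0$. There is a unique $\mathbb R^N$-valued polynomial $p_a(y)$ of degree at most $k-1$ such that*
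$$T_{k-2}\big[L(y_np_a)\big]=T_{k-2}[\operatorname{div}F+f],\qquad T_{k-1}\big[p_a(y',\delta(y'))\big]=T_{k-1}q.\tag{1.5}$$
*Let $P_a=y_np_a$ and*
$$\mathcal R=d\,|\nabla^kq(a)|+d^\gamma\big(Q_k(a)+M(a)\big).$$
*Then, on the cell $\{|y'|<d,\ 0<y_n<\delta(y')\}$ and for $0\le j\le k$,*
$$\sup|\nabla^j(v-P_a)|+d^\gamma[\nabla^j(v-P_a)]_\gamma\le Cd^{k-j}\mathcal R.\tag{1.6}$$

Condition (1.5) is a finite linear system involving only Taylor coefficients at one point. For $k\ge2$, estimate (2.3) below bounds the right side of (1.6) by $CM_1d^{(k-1)/2-j}$. So for smooth problems every derivative of $u$ is determined up to any prescribed power of $\delta$.

**Theorem 3 (uniform Schauder estimate and its converse).** *Assume $(H_k)$. Then*
$$c\,\|q\|_{C^{k-1,\gamma}(\omega)}\le\|u\|_{C^{k,\gamma}(\Omega_{1/2})}\le C\big(\|q\|_{C^{k-1,\gamma}(\omega)}+M_1\big).$$

In particular, when the graphs touch, $u$ is $C^{k,\gamma}$ up to the contact set if and only if $q$ is $C^{k-1,\gamma}$.

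For the analytic result, fix $0<r_0<1/4$. Assume that $g_\pm,\varphi,\psi$ extend holomorphically to the complex $r_0$-neighbourhood of $B_1$, and that the coefficients and $F,f$ extend to that of $\Omega_1$. Let $K$ bound the extensions of $g_\pm$ and the coefficients, and let $M_0$ bound those of the data. We retain the Legendre–Hadamard condition, take $\theta=1/2$, and allow constants to depend on $r_0$.

Let $\rho(a)$ be the largest $\rho\le r_0$ such that
$$|\delta(\zeta)-\delta(a)|\le\delta(a)/2\qquad\text{for all }\zeta\in\mathbb C^{n-1},\ |\zeta-a|<\rho.$$

**Theorem 4 (analytic estimates).** *Let $x=(a,x_n)\in\Omega_{1/2}$ with $d=\delta(a)\le d_0$. Then $\rho(a)\ge c\sqrt d$, and $u$ continues holomorphically to the complex ball of radius $c\rho(a)$ about $x$. For all $j\ge1$, with $C$ independent of $j$,*
$$|\nabla^ju(x)|\le C^jj!\,\rho(a)^{1-j}\Big(\sup_{|\zeta-a|<\rho(a)}|q(\zeta)|+M(a)\Big).$$
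*In particular, $|\nabla^ju(x)|\le C^jj!\,M(a)\,d^{-(j+1)/2}$.*

Thus $u$ continues across both boundaries to a distance much greater than the gap width. The radius $\sqrt d$ is optimal for every system; see the end of Section 5.

Section 6 applies Theorem 1 to rigid inclusions and perfect conductors. It gives the exact blow-up rate of every derivative in terms of that of the gradient, in all dimensions and without symmetry.

### 1.4. Method

The lower bounds come from the identity
$$q(x')=\int_0^1\partial_nu\big(x',g_-(x')+t\delta(x')\big)\,dt.\tag{1.7}$$
For the upper bounds we divide the top boundary condition by $\delta$. On Taylor polynomials, the Dirichlet problem then becomes a small perturbation of a triangular Cauchy problem.

The other ingredients are borrowed. Comparison with polynomials is Campanato's approach to Schauder theory. Lemma 6 is a Saint-Venant estimate, a weighted form of the energy iteration in [1, 2]. Section 5 adapts the nested-domain argument of Morrey and Nirenberg [11].

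## 2. Preliminaries

We use four classical results for Legendre–Hadamard systems.

**(G) Gårding's inequality** [10, Ch. 6]. For $\zeta\in H_0^1$,
$$\int A^{\alpha\beta}\partial_\beta\zeta\cdot\partial_\alpha\zeta\ge c\|\nabla\zeta\|_{L^2}^2-C\|\zeta\|_{L^2}^2.$$
The constants depend on the ellipticity, bound and modulus of continuity of $A$, and not on the domain.

**(S) Local Schauder estimates** [9], [10, Ch. 6]. Suppose the coefficients are $C^{k-1,\gamma}$. In the interior, and up to a $C^{k,\gamma}$ Dirichlet portion of the boundary, weak solutions are $C^{k,\gamma}$. Their norm on a smaller set is bounded by a constant times the sum of their $L^2$ norm, the $C^{k-1,\gamma}$ norms of $F,f$, and the $C^{k,\gamma}$ norm of the boundary data.

**(A) Analyticity** [11]. If the coefficients, boundary and data are analytic, then so is the solution, up to the boundary. We use this only qualitatively.

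**(CK) The linear Cauchy–Kovalevskaya theorem.** Suppose the coefficients and $(A^{nn})^{-1}$ are holomorphic and bounded in the complex unit ball. For bounded holomorphic $f,p$, the problem
$$LV=f,\qquad V(y',0)=0,\qquad \partial_nV(y',0)=p(y')$$
has a unique holomorphic solution near $0$. It is defined for $|y|<c$ and satisfies $|V|\le C(\sup|f|+\sup|p|)$ there. The constants depend only on the dimensions and the coefficient bounds.

The first estimate in the next lemma is Glaeser's inequality.

**Lemma 5.** *For $a\in\omega$ and $d=\delta(a)$,*
$$|\nabla\delta(a)|\le Cd^\theta,\qquad |\delta(x')-d|\le d/2\quad\text{if }|x'-a|\le cd^{1-\theta}.\tag{2.1}$$
*For $1\le j\le k$, at the point $a$,*
$$d\,|\nabla^jq|\le C(M_0+d^\theta Q_j+Q_{j-1}).\tag{2.2}$$
*If $k\ge2$, then*
$$|\nabla^jq(a)|\le CM_0\,d^{-1-j/2}\qquad(0\le j\le k).\tag{2.3}$$

*Proof.* Let $\sigma=\theta/(1-\theta)$, which equals $\gamma$ if $k=1$ and $1$ otherwise. Taylor's theorem gives
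$$|\delta(a+y')-d-\nabla\delta(a)\cdot y'|\le C|y'|^{1+\sigma}.$$
Take $y'$ opposite to $\nabla\delta(a)$, of length $cd^{1-\theta}\le1/4$. Since $\delta\ge0$, the first estimate in (2.1) follows. The second follows from the same Taylor bound after decreasing $c$.

Leibniz's rule for $\delta q=J$ gives (2.2). Induction on $j$, with $\theta=1/2$, gives (2.3). ∎

**Rescaling.** Suppose $d\le d_0$, with $d_0$ small. In (1.4) put
$$y=dz,\qquad h(z')=\delta(dz')/d,\qquad G_r=\{|z'|<r,\ 0<z_n<h(z')\}.$$
By Lemma 5 there is $R=cd^{-\theta}\ge4$ such that $\frac12\le h\le\frac32$ on $B_R$. Also $\|h\|_{C^{k,\gamma}(B_R)}\le C$.

The rescaled operator $L_d$ has leading coefficients $A^{\alpha\beta}(dz)$ and lower-order coefficients of size $O(d)$. Let $\mathfrak a$ be the bilinear form of $-L_d$. By (G),
$$\mathfrak a(\zeta,\zeta)\ge c\|\nabla\zeta\|_{L^2}^2-Cd\|\zeta\|_{H^1}^2.$$
Poincaré's inequality on vertical segments therefore gives, for small $d_0$,
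$$\mathfrak a(\zeta,\zeta)\ge c\|\zeta\|_{H^1}^2\qquad\text{for }\zeta\in H^1_0(G_R).\tag{2.4}$$

**Lemma 6.** *Let $\mathcal L$ be an operator of the form in (1.1), with bounded coefficients, whose form satisfies (2.4). There are $\tau,C>0$, depending only on the dimensions and these bounds, with the following property. Write $\|w\|_r=\|e^{-\tau|z'|}w\|_{L^2(G_r)}$, and let $0<s<r\le R$. If $W\in H^1(G_r)$ vanishes on the top and bottom and $\mathcal LW=\operatorname{div}\tilde F+\tilde f$, then*
$$\|W\|_{r-s}+\|\nabla W\|_{r-s}\le C\big(s^{-1}\|W\mathbf 1_{\{|z'|>r-s\}}\|_r+\|\tilde F\|_r+\|\tilde f\|_r\big).$$

*Proof.* Put
$$\chi=e^{-\tau|z'|}\min\{1,(r-|z'|)_+/s\},\qquad \zeta=\chi W,\qquad Z=W\otimes\nabla\chi.$$
Then $\chi\nabla W=\nabla\zeta-Z$ and $\nabla(\chi^2W)=\chi(\nabla\zeta+Z)$. Hence
$$|\mathfrak a(W,\chi^2W)-\mathfrak a(\zeta,\zeta)|\le C\|Z\|_{L^2}\big(\|\zeta\|_{H^1}+\|Z\|_{L^2}\big).$$
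Test the equation with $\chi^2W$, and use (2.4) and Young's inequality. This gives
$$\|\zeta\|_{H^1}\le C\big(\|Z\|_{L^2}+\|\tilde F\|_r+\|\tilde f\|_r\big),$$
with $C$ independent of $\tau$. On $G_r$,
$$|Z|\le\tau|\zeta|+s^{-1}e^{-\tau|z'|}|W|\mathbf 1_{\{|z'|>r-s\}}.$$
Choose $\tau$ small enough to absorb the first term. Finally, on $G_{r-s}$ we have $e^{-\tau|z'|}|\nabla W|\le|\nabla\zeta|+\tau|\zeta|$. ∎

## 3. Proof of Theorem 2

For a polynomial $p$, let $|p|$ be the sum of the norms of its coefficients. For $\deg p\le k-1$ define
$$\mathcal T_ap=\big(T_{k-2}[L(y_np)],\ T_{k-1}[p(y',\delta(y'))]\big).$$
The target consists of pairs formed by a polynomial of degree at most $k-2$ in $y$ and one of degree at most $k-1$ in $y'$. The decomposition $p=y_n\tilde p+p(y',0)$ shows that source and target have the same dimension.

**Lemma 7.** *If $d\le d_0$, then $\mathcal T_a$ is invertible and $\|\mathcal T_a^{-1}\|\le C$.*

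*Proof.* Let $L_0=A^{\alpha\beta}(0)\partial_\alpha\partial_\beta$, and write $p=\sum_jp_j$ with $p_j$ homogeneous of degree $j$.

Write $p_j=\sum_ly_n^lc_l(y')$, with $c_{-1}=0$. For $l\ge1$, the coefficient of $y_n^{l-1}$ in $L_0(y_np_j)$ is
$$l(l+1)A^{nn}(0)c_l+l\sum_{\alpha<n}(A^{\alpha n}+A^{n\alpha})(0)\,\partial_\alpha c_{l-1}+\sum_{\alpha,\beta<n}A^{\alpha\beta}(0)\,\partial_\alpha\partial_\beta c_{l-2}.$$
By ellipticity, $A^{nn}(0)$ has a bounded inverse. Solving successively for $c_1,c_2,\dots$ gives
$$|p_j|\le C\big(|L_0(y_np_j)|+|p_j(\cdot,0)|\big).\tag{3.1}$$

For $j\ge1$, the part of degree $j-1$ of the first component of $\mathcal T_ap$ is
$$L_0(y_np_j)+O\Big(\sum_{i<j}|p_i|\Big).$$

For the second component, let $\delta_2=\delta-T_1\delta$. By (2.1), replacing $\delta$ with $\delta_2$ changes this component by $O(d^\theta|p|)$. Since $T_1\delta_2=0$, we have $T_i[p_i(y',\delta_2)]=p_i(y',0)$. So the part of degree $j$ of the second component is
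$$p_j(y',0)+O\Big(\sum_{i<j}|p_i|+d^\theta|p|\Big).$$

By (3.1),
$$|p_j|\le C\Big(|\mathcal T_ap|+\sum_{i<j}|p_i|+d^\theta|p|\Big).$$
Induction on $j$ yields $|p|\le C|\mathcal T_ap|+Cd^\theta|p|$. For small $d_0$ the last term is absorbed. Thus $\mathcal T_a$ is injective with the stated bound, and hence bijective. ∎

It follows that (1.5) has a unique solution, and that
$$|p_a|\le CE,\qquad E:=Q_k(a)+M_0.\tag{3.2}$$
Write $p=p_a$, $P=P_a$ and $w=v-P$.

**Step 1: the problem for $w$.** Set
$$F_1^\alpha=F^\alpha-A^{\alpha\beta}\partial_\beta P-A^{\alpha0}P,\qquad f_1=f-A^{0\beta}\partial_\beta P-A^{00}P,$$
$$F^*=F_1-T_{k-1}F_1,\qquad f^*=f_1+\operatorname{div}T_{k-1}F_1.$$
Then $Lw=\operatorname{div}F^*+f^*$. By (3.2), both $F^*$ and $f^*$ have $C^{k-1,\gamma}$ norm at most $CE$ on $B_{1/4}\times(-1,1)$. By construction and the first condition in (1.5),
$$T_{k-1}F^*=0,\qquad T_{k-2}f^*=0.\tag{3.3}$$

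The function $w$ vanishes on the bottom. On the top it equals
$$\Phi=J-P(y',\delta)=\delta\,\big(q-p(y',\delta)\big).$$
The first expression gives $\|\Phi\|_{C^{k,\gamma}(B_{1/4})}\le CE$. The second, with the second condition in (1.5), gives
$$T_{k-1}\Phi=0,\qquad |\nabla^k\Phi(0)|\le d\,|\nabla^kq(a)|+CdE.\tag{3.4}$$

**Step 2: rescaling.** The function $W(z)=w(dz)$ solves $L_dW=\operatorname{div}\tilde F+\tilde f$ with top value $\tilde\Phi$, where
$$\tilde F=dF^*(dz),\qquad\tilde f=d^2f^*(dz),\qquad\tilde\Phi=\Phi(dz').$$
By Taylor's theorem, (3.3) and (3.4), for $1\le r\le R$,
$$\|\tilde F\|_{C^{k-1,\gamma}(G_r)}\le CEd\,(dr)^{k-1+\gamma},\qquad \|\tilde f\|_{C^{k-1,\gamma}(G_r)}\le CEd^2(dr)^{k-1},$$
$$\|\tilde\Phi\|_{C^{k,\gamma}(B_r)}\le C(dr)^k|\nabla^k\Phi(0)|+CE(dr)^{k+\gamma}.$$
All three are at most $Cd^k\mathcal R\,r^{k+1}$.

**Step 3: the estimate.** The function $W-z_n\tilde\Phi/h$ vanishes on the top and bottom. It solves an equation of the same form, with data bounded pointwise by $Cd^k\mathcal R(1+|z'|)^{k+1}$. Apply Lemma 6 to it with $r=R$ and $s=1$. The exponential weight absorbs the polynomial growth, so
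$$\|W\|_{L^2(G_2)}\le Cd^k\mathcal R+Ce^{-\tau R}\|W\|_{L^2(G_R)}.$$
Moreover,
$$\|W\|_{L^2(G_R)}\le Cd^{-n/2}\big(\|u\|_{L^2(\Omega_1)}+E\big).$$
Since $R=cd^{-\theta}$, we can choose $c_*$ so that
$$e^{-\tau R}d^{-n/2}\le Cd^{k+\gamma}e^{-c_*d^{-\theta}}.$$
Hence $\|W\|_{L^2(G_2)}\le Cd^k\mathcal R$.

The domain $G_2$ and the operator $L_d$ have uniform bounds. So (S) gives $\|W\|_{C^{k,\gamma}(G_1)}\le Cd^k\mathcal R$. Scaling back proves (1.6). ∎

## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Let $a=x'$ and $d=\delta(a)$. The quantities $Q_j$ and $M$ are evaluated at $a$.

If $d>d_0$, then $Q_k\le CM_0$ and $M_1\le CM$. By (2.1), the gap has width at least $d_0/2$ above a ball of fixed radius about $a$. So (1.3) follows from (S).

Suppose $d\le d_0$. By the chain rule it suffices to prove (1.3) for
$$S(y)=\sum_{j=1}^k|\nabla^jv(y)|,\qquad y\in I:=\{0\}\times(0,d).$$
By (2.2),
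$$\mathcal R\le C\big(M+Q_{k-1}+(d^\theta+d^\gamma)Q_k\big).\tag{4.1}$$
Together with (1.6) and (3.2), this gives the upper bound $S\le C(Q_k+M)$ on $I$.

For the lower bound, (1.7) reads $q(y')=\int_0^1\partial_nv(y',t\delta(y'))\,dt$. Differentiating gives
$$Q_m\le C\sup_I\sum_{j=1}^m|\nabla^jv|\qquad(m\le k).\tag{4.2}$$
Fix $y\in I$. For $1\le j<k$, the upper bound shows that $\nabla^jv$ oscillates on $I$ by at most $Cd(Q_k+M)$. Thus (4.2) with $m=k-1$ gives
$$Q_{k-1}\le CS(y)+Cd(Q_k+M).$$
Since $\nabla^kP_a$ is constant, (1.6) shows that $\nabla^kv$ oscillates on $I$ by at most $C\mathcal R$. Now (4.2) with $m=k$, together with (4.1), gives
$$Q_k\le C\big(S(y)+M\big)+C(d^\theta+d^\gamma)Q_k.$$
For small $d_0$ the last term is absorbed. This proves (1.3).

The final assertion follows from (2.3) if $k\ge2$, and from $|q|\le M_0/\delta$ if $k=1$. ∎

### Proof of Theorem 3

Differentiate (1.7) up to $k-1$ times. Each resulting integrand is a sum of products of derivatives of $g_\pm$ with one derivative of $u$ of order at most $k$. The latter is evaluated along the Lipschitz map $x'\mapsto(x',g_-+t\delta)$. This proves the first inequality.

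For the second, let $\mathcal N=\|q\|_{C^{k-1,\gamma}(\omega)}+M_1<\infty$. Theorem 1 and the boundary condition give $|\nabla^jv|\le C\mathcal N$ for $0\le j\le k$. It remains to bound the Hölder seminorms.

**Step 1: $\mathcal R\le C\mathcal Nd^\gamma$ whenever $d=\delta(a)\le d_0$.** Consider
$$\Psi=J-\delta\,T_{k-1}q=\delta\,(q-T_{k-1}q).$$
It has $C^{k,\gamma}$ norm at most $C\mathcal N$, and $\nabla^k\Psi(0)=d\,\nabla^kq(a)$.

The set $\{|y'|<d,\ |a+y'|<1/2\}$ is convex and contains a ball of radius $d/2$. By (2.1) it corresponds to a subset of $\omega$. On this set Taylor's theorem, applied to $q$ and to $\Psi$, gives
$$|\Psi|+|\Psi-T_k\Psi|\le C\mathcal Nd^{k+\gamma}.$$
So the polynomial $T_k\Psi$ is bounded by $C\mathcal Nd^{k+\gamma}$ on a ball of radius $d/2$. Its derivatives of order $k$ are therefore bounded by $C\mathcal Nd^\gamma$. Hence $d|\nabla^kq(a)|\le C\mathcal Nd^\gamma$, as required.

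**Step 2: $a\mapsto p_a$ is Hölder continuous.** Write (1.5) as $\mathcal T_ap_a=b_a$. The entries of $\mathcal T_a$ are polynomials in derivatives, of order at most $k-1$, of $\delta$ and of the coefficients. Therefore
$$\|\mathcal T_a-\mathcal T_{\bar a}\|\le C|a-\bar a|^\gamma,\qquad |b_a-b_{\bar a}|\le C\mathcal N|a-\bar a|^\gamma.$$
If $\delta(a),\delta(\bar a)\le d_0$, Lemma 7 gives
$$|p_a-p_{\bar a}|=\big|\mathcal T_a^{-1}\big(b_a-b_{\bar a}+(\mathcal T_{\bar a}-\mathcal T_a)p_{\bar a}\big)\big|\le C\mathcal N|a-\bar a|^\gamma.$$

**Step 3: conclusion.** The coordinates $y$ for different base points differ by translations, so the derivatives of $v$ do not depend on the base point. Take two points above $a,\bar a\in\omega$, with $d=\delta(a)\ge\delta(\bar a)$, and let $j\le k$.

* If $d>d_0$, use (S) when $|a-\bar a|\le c$, and the supremum bound otherwise.
* If $d\le d_0$ and $|a-\bar a|<d$, both points lie in one cell. Use (1.6), (3.2) and Step 1.
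* If $d\le d_0$ and $|a-\bar a|\ge d$, the same estimates show that the two values of $\nabla^jv$ are within $C\mathcal Nd^\gamma$ of $\nabla^jP_a(0)$ and $\nabla^jP_{\bar a}(0)$, respectively. Apply Step 2.

In each case the Hölder quotient of $\nabla^jv$ is at most $C\mathcal N$. The chain rule transfers these bounds to $u$. ∎

## 5. Proof of Theorem 4

The bound $\rho(a)\ge c\sqrt d$ follows from (2.1) and Taylor's theorem in $\mathbb C^{n-1}$. In this section put
$$E=\sup_{|\zeta-a|<\rho(a)}|q(\zeta)|+M(a).$$
Let $\rho$ be a small fixed multiple of $\rho(a)$. We can arrange that the following hold in the complex ball $|y|<4\rho$:

* the coefficients and data of (1.4) are holomorphic, and are bounded by $C$ and $CM_0$ respectively;
* $|\delta-d|\le d/2$ and $|q|\le E$;
* $A^{\alpha\beta}\xi_\alpha\xi_\beta$ has a bounded inverse for complex $\xi$ with $|\xi-e_n|\le c$.

Set $R=\rho/d\ge cd^{-1/2}$, which is large when $d_0$ is small.

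**Step 1: flattening both boundaries.** Put
$$y'=dz',\qquad y_n=z_n\delta(dz'),\qquad W(z)=v(y)-z_nJ(dz').$$
Now $G_r=B_r\times(0,1)$, and $W$ vanishes on the top and bottom. It solves an equation
$$\mathcal LW=\operatorname{div}\tilde F+\tilde f.$$
The form of $\mathcal L$ satisfies (2.4), because these variables differ from those of Section 2 by a uniformly bi-Lipschitz map.

The coefficients of $\mathcal L$ are built from those of $L_d$ and from $z_n$, $h^{\pm1}$ and $\nabla h$, where $h=\delta(dz')/d$. They are holomorphic and bounded for $|z'|<2R$, $|z_n|<2$. On the same set $\tilde F,\tilde f$ are holomorphic and bounded by $CdE$.

By Cauchy's estimates, the $z'$-derivatives of order $i$ on $G_R$ are bounded by $C\,i!\,(C/R)^i$ for the coefficients. For the data they are bounded by $dE$ times this quantity.

**Step 2: tangential derivatives.** Let $\nu$ denote multi-indices in $z'$, and put
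$$X_j(r)=\max_{|\nu|=j}\big(\|\partial^\nu W\|_r+\|\nabla\partial^\nu W\|_r\big).$$
Lemma 6 with $r=R$ and $s=1$ gives, for small enough $c_*$,
$$X_0(R/2)\le C\big(dE+e^{-\tau R}d^{-n/2}M_1\big)\le CdE.$$

Fix $m\ge1$, and set
$$s=\frac R{4m},\qquad r_j=\frac R2-js,\qquad Y_j=X_j(r_j).$$
For $1\le|\nu|=j\le m$, differentiate the equation by $\partial^\nu$ and apply Lemma 6 with $r=r_{j-1}$. This is legitimate by (A), and $\partial^\nu W$ still vanishes on the top and bottom.

The first term on the right in Lemma 6 is at most $C(m/R)Y_{j-1}$. In Leibniz's rule, the terms with $i$ derivatives on a coefficient have total multiplicity $\binom ji$, and $\binom ji\,i!\le m^i$. Hence, with $C_1$ independent of $j$ and $m$,
$$Y_j\le\sum_{i=1}^j\Big(\frac{C_1m}R\Big)^iY_{j-i}+\Big(\frac{C_1m}R\Big)^jdE.$$
By induction, $Y_j\le(2C_1m/R)^j(Y_0+dE)$.

Take $j=m$ and use $m^m\le e^mm!$. We conclude that $w=W$ and $w=\nabla W$ satisfy
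$$\|\partial^\nu w\|_{L^2(G_1)}\le C^{|\nu|+1}|\nu|!\,R^{-|\nu|}\,dE\qquad\text{for all }\nu.\tag{5.1}$$

**Step 3: the Cauchy data.** Up to a change of $C$, property (5.1) is preserved by one tangential differentiation. It is also preserved by multiplication by a function that is holomorphic and bounded for $|z'|<R$, $|z_n|<3/2$.

The coefficient of $\partial_n^2W$ in $\mathcal LW$ is $h^{-1}A^{\alpha\beta}\xi_\alpha\xi_\beta$, where $\xi=(-z_n\nabla h,1)$. Since $|\nabla h|\le C/R$, it has a bounded holomorphic inverse. Solving the equation for $\partial_n^2W$ shows that this function also satisfies (5.1).

The trace inequality in $z_n$, followed by Sobolev's inequality in $z'$, now gives
$$\sup_{B_1}|\partial^\nu\partial_nW(\cdot,0)|\le C^{|\nu|+1}|\nu|!\,R^{-|\nu|}\,dE.$$
So the Taylor series of $\partial_nW(\cdot,0)$ converges for $|z'|<cR$, with sum bounded by $CdE$. Consequently
$$\partial_{y_n}v(y',0)=q(y')+\delta(y')^{-1}\,\partial_{z_n}W(y'/d,0)$$
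extends holomorphically to $|y'|<c\rho$, where it is bounded by $CE$.

**Step 4: continuation.** Apply (CK) at scale $c\rho$ to the equation in (1.4), with the Cauchy data of $v$. We obtain a holomorphic solution $V$ on a ball $|y|<c'\rho$, with $|V|\le C\rho E$.

By (A) and uniqueness in (CK), $V=v$ near the origin. By analytic continuation, $V=v$ on the connected set $\{|y'|<c'\rho/2,\ 0<y_n<\delta(y')\}$. This set lies in the ball because $d/\rho$ is small.

Therefore $u=\psi(x')+V(x'-a,\,x_n-g_-(x'))$ extends to a complex ball of radius $c\rho$ about the given point, with $|\nabla u|\le CE$ there. Cauchy's estimates give the first bound of the theorem. The second follows from $E\le CM(a)/d$ and $\rho\ge c\sqrt d$. ∎

**Sharpness of the radius.** Let $\delta=\varepsilon+|x'|^2$, and let $\varphi-\psi$ be a nonzero constant. Suppose $u$ continued to a complex ball of radius $C\sqrt\varepsilon$ about a point above $x'=0$, with $C$ large. Then (1.7) would continue $q$ holomorphically to $|\zeta|<2\sqrt\varepsilon$. This is impossible, since $q$ has a pole at $i\sqrt\varepsilon\,e_1$.

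## 6. Rigid inclusions and perfect conductors

Assume $(H_k)$ with $k\ge2$ and $F=f=0$. Suppose that
$$\delta(0)=\varepsilon>0,\qquad\nabla g_\pm(0)=0,\qquad\delta(x')\ge\varepsilon+\kappa|x'|^2.$$
Constants may now depend on $\kappa>0$.

Suppose $u=r_\pm$ on the two graphs. Here $r_\pm$ are either constants or, when $N=n$, rigid displacements, meaning affine maps with skew-symmetric gradient. Put $r=r_+-r_-$ and
$$\mathfrak m=|r(0,g_+(0))|+\sqrt\varepsilon\,|\nabla r|,\qquad M_2=\|u\|_{L^2(\Omega_1)}+\sum_\pm\big(|r_\pm(0)|+|\nabla r_\pm|\big).$$
This is the situation in the neck for the problems of [6, 7]. There the energy estimate bounds $M_2$ independently of $\varepsilon$.

**Corollary 8.** *There are $\varepsilon_0,C_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $1\le j\le k$,*
$$c\,\mathfrak m\,\varepsilon^{-(j+1)/2}-CM_2\le\sup_{\Omega_{1/2}}|\nabla^ju|\le C\mathfrak m\,\varepsilon^{-(j+1)/2}+CM_2.$$
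*Consequently, whenever $\sup_{\Omega_{1/2}}|\nabla u|\ge C_0M_2$,*
$$\sup_{\Omega_{1/2}}|\nabla^ku|\ \asymp\ \varepsilon^{-(k-1)/2}\sup_{\Omega_{1/2}}|\nabla u|.$$

*Proof.* We have $M_1\le CM_2$ and
$$q=\partial_nr_-+\tilde q,\qquad \tilde q=\tilde J/\delta,\qquad \tilde J(x')=r(x',g_+(x')).$$
If $\mathfrak m=0$, the claim is immediate from Theorem 1. So assume $\mathfrak m>0$.

We have $|\tilde J|\le C\mathfrak m(\delta/\varepsilon)^{1/2}$, and $|\nabla^i\tilde J|\le C\mathfrak m\,\varepsilon^{-1/2}$ for $1\le i\le k$. By (2.3) applied to $1/\delta$,
$$|\nabla^i\tilde q|\le C\mathfrak m\,\varepsilon^{-1/2}\delta^{-(i+1)/2}\le C\mathfrak m\,\varepsilon^{-1-i/2}.$$
Theorem 1 now gives the upper bounds.

We claim that, for small $\varepsilon$,
$$\sup_{|x'|\le\sqrt\varepsilon}|\nabla^{j-1}\tilde q|\ge c\,\mathfrak m\,\varepsilon^{-(j+1)/2}.\tag{6.1}$$
Otherwise there is a sequence of configurations with $\varepsilon\to0$ for which the derivatives of order $j-1$ of
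$$\xi\mapsto\frac\varepsilon{\mathfrak m}\,\tilde q(\sqrt\varepsilon\,\xi)$$
tend uniformly to zero on $B_1$. By Taylor's theorem, a subsequence of these functions converges in $C^{k-1}(\overline{B_1})$ to
$$\frac{b+\mathsf B\xi}{1+\xi\cdot\mathsf H\xi},\qquad\mathsf H\ge\kappa I.$$
Here $(b,\mathsf B)\ne0$, because $|\nabla r|\le C|\nabla_{x'}r|$ for constants and rigid displacements.

The limit is analytic on $\mathbb R^{n-1}$, and its derivatives of order $j-1$ vanish on $B_1$. It is therefore a polynomial. But it is nonzero and tends to zero at infinity, a contradiction. This proves (6.1).

Apply the lower bound of Theorem 1 at order $j$, using (6.1). The derivatives of $u$ of orders $1,\dots,j-1$ contribute at most $C\mathfrak m\,\varepsilon^{-j/2}+CM_2$. For small $\varepsilon$ this leaves the stated lower bound for $\nabla^ju$. Comparing the cases $j=1$ and $j=k$ gives the last assertion. ∎
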